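# A short proof of the Obermeyer–Winter theorem on a C\*-diagonal in the Jiang–Su algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obermeyer and Winter wrote the Jiang–Su algebra as a limit of dimension drop algebras $Z_{L,L+1}$, with connecting maps given explicitly on generators. They showed that certain explicit abelian subalgebras have a C\*-diagonal as their limit. We give a short, elementary proof, in which the connecting maps are block diagonal matrix functions and all parameters are in closed form. The proof also applies to the original maps. It shows that the spectrum of the diagonal is locally connected at no point.

## 1. Introduction

An abelian C\*-subalgebra $D$ of a unital C\*-algebra $A$, with $1\in D$, is a *C\*-diagonal* [K, R] if:

- $D$ is maximal abelian;
- the normalisers $\{v: vDv^*\cup v^*Dv\subset D\}$ generate $A$;
- there is a faithful conditional expectation $A\to D$;
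- every character of $D$ extends uniquely to a state of $A$.

Write $\mathbb M_p$ for the $p\times p$ matrices and
$$Z_{p,q}=\{f\in C([0,1],\mathbb M_p\otimes \mathbb M_q): f(0)\in \mathbb M_p\otimes 1,\ f(1)\in 1\otimes \mathbb M_q\}.$$
For $L\ge2$, let $\tilde Z_L$ be the universal unital C\*-algebra on generators $c_1,\dots,c_L,s$ with relations
$$c_1\ge0,\qquad c_ic_j^*=\delta_{ij}c_1^2,\qquad c_1s=s,\qquad \sum_i c_i^*c_i+s^*s=1. \tag{1}$$
Following [OW], put
$$\tilde D_L=C^*(c_i^*c_i,\ s^*s,\ c_j^*ss^*c_j,\ c_j^*sc_i^*c_is^*c_j:\ 1\le i,j\le L).$$

Beyond textbook facts, we use two published results. Both are also used in [OW], and neither concerns diagonals.

**Fact A** ([RW, Proposition 5.1]; see [S, Proposition 2.1]). $\tilde Z_L\cong Z_{L,L+1}$.

**Fact B** ([JS]; see [RW, Theorem 2.2]). Consider an inductive limit of algebras $Z_{p_n,q_n}$, with $p_n,q_n\ge2$ coprime and with unital injective connecting maps. If it is simple and has a unique tracial state, then it is isomorphic to the Jiang–Su algebra $\mathcal Z$.

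### Previous results

Deeley, Putnam and Strung [DPS] constructed the first C\*-diagonal in $\mathcal Z$. Li [L1, L2] constructed diagonals whose spectra are one-dimensional Peano continua, including the Menger curve; see also Austin and Mitra [AM].

Obermeyer and Winter [OW, Theorem A] proved that there are an increasing sequence $(L_n)$ and maps $\tilde Z_{L_n}\to\tilde Z_{L_{n+1}}$, explicit on generators, such that $\varinjlim\tilde Z_{L_n}\cong\mathcal Z$ and $\varinjlim\tilde D_{L_n}$ is a C\*-diagonal. They also showed that its spectrum is one-dimensional and not locally connected. I know of no other proof of their theorem.

### Statement

For $\gamma\in C_0((0,1])$ put
$$c_{p,q}[\gamma]=\lim_j\, c_p^*c_q\,P_j(c_q^*c_q),$$
where the $P_j$ are polynomials with $uP_j(u)\to\gamma(u)$ uniformly on $[0,1]$. This is the element $\gamma\otimes e_{pq}$ of the matrix cone generated by the $c_i$. Define functions on $[0,1]$ by
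$$h(u)=\max(2u-1,0),\qquad g(u)=1-h(1-u),\qquad \kappa(u)=\sqrt{h(u)/u},\quad\kappa(0)=0 .$$

Let $L_1=2$ and $L_{n+1}=L_n(L_n+2)$, so that $L_n=3^{2^{n-1}}-1$. For $n=2^\alpha(2\beta-1)$ put
$$q_n=\alpha/\beta,\qquad x_n=1-2^{-n}q_n\in(0,1].$$
Every nonnegative rational occurs infinitely often among the $q_n$. In formulas for connecting maps, bars mark the generators of the domain.

**Theorem 1.** *With $L=L_n$ and $x=x_n$, the assignments*
$$\begin{aligned}
\bar c_l&\longmapsto c_{L+1,\,L+l}\big[\sqrt{g-xh}\,\big]+\sum_{0\le r\le L+1,\ r\ne1}c_{rL+1,\,rL+l}\big[\sqrt g\,\big],\\
\bar s&\longmapsto s\,\kappa(s^*s)+\sum_{i=1}^L c_{(i+1)L+1,\,L+i}\big[\sqrt{xh}\,\big]
\end{aligned}\tag{2}$$
*define unital injective \*-homomorphisms $\tilde Z_{L_n}\to\tilde Z_{L_{n+1}}$ which map $\tilde D_{L_n}$ into $\tilde D_{L_{n+1}}$. Moreover:*

*(a) $A=\varinjlim\tilde Z_{L_n}$ is isomorphic to $\mathcal Z$.*

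*(b) $D=\varinjlim\tilde D_{L_n}$ is a C\*-diagonal in $A$.*

*(c) The spectrum of $D$ is a one-dimensional continuum which is locally connected at no point.*

### What is new

Parts (a) and (b) give the main theorem of [OW], with the same building blocks and the same subalgebras. Part (c) strengthens their result on the spectrum. The main contribution is the simpler proof.

The proof in [OW] verifies the relations by order zero calculus and derives the ideal structure from the presentation. It then develops a characterisation of normalisers by state excision, uses it to show that the connecting maps preserve normalisers, and applies the inductive limit theorem of [BL, L1].

We need none of these steps. We choose coordinates in which $\tilde D_L$ consists of the diagonal matrix functions and the connecting map is block diagonal. Such a map is visibly a homomorphism and visibly preserves monomial matrices. The axioms of a diagonal can then be checked directly in the limit.

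Sections 2–4 prove Theorem 1. Section 5, which is not needed for it, shows that the same proof covers the particular maps of [OW]. We do not reprove their separate results on excision in general Cartan pairs and on diagonal dimension.

Several ideas are borrowed. Our coordinates are essentially Sato's [S, §2], with his path of unitaries absorbed into the boundary condition; compare [BR, L1]. The shape of (2) follows [JW, OW]. Obtaining simplicity from point evaluations is Goodearl's method [G]. Square-zero normalisers go back to Kumjian [K], and monomial elements are also tracked through inductive systems in [IR].

## 2. The building blocks

Index $\mathbb M_L$ by $1,\dots,L$ and $\mathbb M_{L+1}$ by $0,\dots,L$, so that $\mathbb M_L$ is a corner of $\mathbb M_{L+1}$. Let $A_L$ be the algebra of all $f\in C([0,1],\mathbb M_L\otimes\mathbb M_{L+1})$ such that
$$f(0)=a\otimes e_{00}+1_L\otimes a,\qquad f(1)=1_L\otimes b \tag{3}$$
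for some $a\in\mathbb M_L$ and $b\in\mathbb M_{L+1}$. Write $\pi(f)=a$.

Let $W$ be the permutation matrix which fixes the basis vectors $(i,0)$ and swaps $(i,j)$ with $(j,i)$ for $j\ge1$. It conjugates $a\otimes e_{00}+1\otimes a$ to $a\otimes1$. Conjugation by a path of unitaries from $W$ to $1$ therefore gives $A_L\cong Z_{L,L+1}$.

The centre of $A_L$ is $C[0,1]$. The fibres over $0$, over interior points and over $1$ are full matrix algebras, of sizes $L$, $L(L+1)$ and $L+1$. A factor representation is scalar on the centre, so it factors through one fibre. Applying this to irreducible representations and to extreme traces gives two standard facts, where $\operatorname{tr}$ is the normalised trace.

- **(I)** Every closed ideal of $A_L$ has the form $\{f:f|_F=0\}$ with $F\subset[0,1]$ closed.
- **(T)** Every tracial state of $A_L$ lies in the weak\* closed convex hull of the states $f\mapsto\operatorname{tr}f(t)$.

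Call a matrix *monomial* if each row and each column has at most one nonzero entry. Put
$$\begin{aligned}D_L&=\{f\in A_L:\text{every }f(t)\text{ is diagonal}\},\\ S_L&=\{v\in A_L: v^2=0\text{ and every }v(t)\text{ is monomial}\}.\end{aligned}$$

**Lemma 2.** *The elements of $S_L$ normalise $D_L$, and $A_L=D_L+\operatorname{span}S_L$. Taking the diagonal part is a conditional expectation $E_L:A_L\to D_L$ which vanishes on $S_L$.*

*Proof.* A monomial matrix normalises the diagonal matrices, and has zero diagonal if its square is zero. For $f\in A_L$, the function $f(t)-(1-t)f(0)-tf(1)$ vanishes at both endpoints. So $A_L$ is spanned by the functions
$$(1-t)(e_{ij}\otimes e_{00}+1\otimes e_{ij}),\qquad t\,(1\otimes e_{kl}),\qquad \gamma(t)\,e_{ij}\otimes e_{kl}\quad(\gamma\in C_0((0,1))).$$
Each lies in $D_L$ or in $S_L$. All the assertions follow. ∎

**Lemma 3.** *There is an isomorphism $\tilde Z_L\to A_L$, carrying $\tilde D_L$ onto $D_L$, given by*
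$$c_i(t)=\sqrt{1-t}\;e_{1i}\otimes e_{00}+1\otimes e_{1i},\qquad s(t)=\sqrt t\;1\otimes e_{10}. \tag{4}$$

*Proof.* These functions lie in $A_L$ and satisfy (1). Multiplying matrix units gives
$$\begin{gathered}
c_i^*c_j=(1-t)\,e_{ij}\otimes e_{00}+1\otimes e_{ij},\qquad s^*s=t\,(1\otimes e_{00}),\qquad c_j^*s=\sqrt t\,(1\otimes e_{j0}),\\
c_i^*c_js^*s=t(1-t)\,e_{ij}\otimes e_{00},\qquad c_j^*sc_i^*c_is^*c_j=t(1-t)\,e_{ii}\otimes e_{jj}.
\end{gathered}\tag{5}$$
The image of $\tilde D_L$ lies in $D_L$. It contains $1$ and $s^*s+\sum_jc_j^*ss^*c_j=t\cdot1$, and hence contains $C[0,1]$. By (5), the images of $\tilde Z_L$ and $\tilde D_L$ have the same fibres as $A_L$ and $D_L$ at every $t$. By a partition of unity, they equal $A_L$ and $D_L$.

Since $\tilde Z_L\cong A_L$ by Fact A, injectivity follows if no proper quotient of $A_L$ is isomorphic to $A_L$. By (I), a quotient is the restriction to a closed set $F$. If it is isomorphic to $A_L$, it has irreducible representations of dimensions $L$ and $L+1$, so $0,1\in F$. It also has no nontrivial central projection, so $F$ is connected. Thus $F=[0,1]$. ∎

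From now on we identify $(\tilde Z_L,\tilde D_L)$ with $(A_L,D_L)$.

By (3), the spectrum of $D_L$ is a finite graph with one edge $[0,1]$ for each diagonal position $(i,j)$. For $j\ge1$ the edge $(i,j)$ meets the edge $(j,0)$ at $t=0$, and all the edges $(j,0)$ meet at $t=1$. So this graph is connected.

## 3. The connecting map

Fix $L\ge2$ and $x\in[0,1]$. Put $m=L+2$ and $N=mL=L+L(L+1)$. Identify $\mathbb C^N$ with $\mathbb C^m\otimes\mathbb C^L$ by cutting $1,\dots,N$ into $m$ consecutive groups of $L$ indices.

For $f\in A_L$, let $\hat f(u)$ be the matrix of $f(u)$ with the basis listed in the order
$$(1,0),\dots,(L,0);\quad(1,1),\dots,(1,L);\quad\dots;\quad(L,1),\dots,(L,L).$$
Then (3) says that $\hat f(0)=1_{L+1}\otimes\pi(f)$. For $u\in[0,1]$ define unital representations
$$\sigma_u(f)=\hat f(ux)\in\mathbb M_{N-L},\qquad \rho_u(f)=\pi(f)\oplus\sigma_u(f)\in\mathbb M_N .$$
In particular, $\rho_0(f)=1_m\otimes\pi(f)$.

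Splitting the indices of $\mathbb C^{N+1}$ into $0,\dots,L$ and $L+1,\dots,N$ gives
$$\mathbb C^N\otimes\mathbb C^{N+1}=(\mathbb C^N\otimes\mathbb C^{L+1})\oplus(\mathbb C^N\otimes\mathbb C^{N-L}).$$
With respect to this decomposition, define
$$\Phi(f)(t)=\Psi_t(f)\oplus\big(1_N\otimes\sigma_1(f)\big),\qquad
\Psi_t(f)=\begin{cases}\rho_{h(1-t)}(f)\otimes e_{00}+1_N\otimes\pi(f),&t\le\frac12,\\[2pt] 1_m\otimes f(h(t)),&t\ge\frac12.\end{cases}\tag{6}$$
There are three things to check. Let $a,b$ be as in (3).

- At $t=\frac12$, both formulas for $\Psi_t(f)$ give $1_m\otimes(a\otimes e_{00}+1_L\otimes a)$.
- At $t=0$, we get $\Phi(f)(0)=\rho_1(f)\otimes e_{00}+1_N\otimes\rho_1(f)$.
- At $t=1$, we get $\Phi(f)(1)=1_N\otimes(b\oplus\sigma_1(f))$.

So $\Phi$ is a unital \*-homomorphism $A_L\to A_N$.

**Lemma 4.**

1. *$\Phi(D_L)\subset D_N$ and $\Phi(S_L)\subset S_N$.*
2. *If $t\ge\frac12$ and $f(h(t))\ne0$, then $\Phi(f)(t)\ne0$. In particular, $\Phi$ is injective.*
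3. *If $\sigma_1(f)\neq0$, then $\Phi(f)$ generates $A_N$ as a closed ideal.*
4. *Any two tracial states of $A_N$ differ on $\Phi(f)$ by at most $2\|f\|\frac{L+1}{N+1}$.*
5. *As functions on the spectrum of $D_N$, we have $\Phi(\bar s^*\bar s)=h(s^*s)$ wherever $s^*s\ge\frac12$.*

*Proof.* 1. Up to a permutation of the basis, $\Phi(f)(t)$ is a direct sum of values of $f$ and copies of $\pi(f)$. The matrix $\pi(f)$ is itself a diagonal block of $\hat f(0)$. So $\Phi$ preserves the properties of being diagonal and of being monomial.

2. The matrix $f(h(t))$ is a direct summand of $\Phi(f)(t)$, and $h([\frac12,1])=[0,1]$.

3. The function $\Phi(f)$ vanishes nowhere. Apply (I).

4. Only the summand $\Psi_t(f)$ depends on $t$, and it occupies the fraction $\frac{L+1}{N+1}$ of the dimension. Apply (T).

5. By (5), such a point is a diagonal position $(p,0)$ at a time $t\ge\frac12$, and the value of $s^*s$ there is $t$. The corresponding entry of $\Psi_t(\bar s^*\bar s)=h(t)\,1_N\otimes e_{00}$ is $h(t)$. ∎

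**The map on generators.** Substituting (4) in (6) gives
$$\begin{aligned}
\Phi(\bar c_l)(t)&=\sqrt{1-h(t)}\;\rho_{h(1-t)}(\bar c_l)\otimes e_{00}+1_N\otimes\rho_1(\bar c_l),\\
\Phi(\bar s)(t)&=\sqrt{h(t)}\;1_N\otimes e_{10}+\rho_{h(1-t)}(\bar s)\otimes e_{00}+1_N\otimes\rho_1(\bar s).
\end{aligned}$$
For $t\le\frac12$ this uses $h(t)=0$. For $t\ge\frac12$ it uses $h(1-t)=0$, $\rho_0(\bar c_l)=1_m\otimes e_{1l}$ and $\rho_0(\bar s)=0$.

By (5), we have $c_{p,q}[\gamma](t)=\gamma(1-t)\,e_{pq}\otimes e_{00}+\gamma(1)\,1_N\otimes e_{pq}$. Write $\rho_h(f)_{pq}$ for the function sending $u$ to the $(p,q)$ entry of $\rho_{h(u)}(f)$. Then the formulas above become
$$\Phi(\bar c_l)=\sum_{p,q}c_{p,q}\big[\sqrt g\,\rho_h(\bar c_l)_{pq}\big],\qquad
\Phi(\bar s)=s\,\kappa(s^*s)+\sum_{p,q}c_{p,q}\big[\rho_h(\bar s)_{pq}\big].\tag{7}$$
Finally, (4) gives
$$\rho_u(\bar c_l)=\sqrt{1-ux}\;e_{L+1,L+l}+\sum_{0\le r\le L+1,\ r\ne1}e_{rL+1,rL+l},\qquad \rho_u(\bar s)=\sqrt{ux}\sum_{i=1}^Le_{(i+1)L+1,L+i}.$$
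Since $gh=h$, formula (7) is exactly (2).

## 4. Proof of Theorem 1

Section 3, with $L=L_n$ and $x=x_n$, proves the first assertion. Regard the $A_{L_n}$ as an increasing sequence of subalgebras of $A$.

### (a) The limit is $\mathcal Z$

Each $A_{L_n}$ has a tracial state, so $A$ has one by compactness. Let $\tau,\tau'$ be tracial states of $A$ and let $f\in A_{L_n}$. By Lemma 4(4), for every $k\ge n$,
$$|\tau(f)-\tau'(f)|\le2\|f\|\,\frac{L_k+1}{L_{k+1}+1}.$$
The right side tends to $0$. So $A$ has a unique tracial state $\tau$.

A nonzero closed ideal $J$ of $A$ contains a nonzero element $f$ of some $A_{L_n}$. Choose a rational $q\ge0$ with $f(1-2^{-n}q)\ne0$. By Lemma 4(2) and induction, the image of $f$ in $A_{L_k}$ is nonzero at $1-2^{-k}q$ for every $k\ge n$. Choose $k\ge n$ with $q_k=q$. Then this image is nonzero at $x_k$, and Lemma 4(3) gives $1\in J$.

So $A$ is simple, and $A\cong\mathcal Z$ by Fact B. Simplicity also implies that $\tau$ is faithful.

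### (b) $D$ is a C\*-diagonal

By Lemma 4(1), the algebras $D_{L_n}$ and the sets $S_{L_n}$ increase with $n$. Put $S=\bigcup_nS_{L_n}$.

*Normalisers.* By Lemma 2, each $v\in S$ normalises $D_{L_n}$ for all large $n$, and so normalises $D$. By the same lemma, $D+\operatorname{span}S$ is dense in $A$.

*Expectation.* The map $E_{L_{n+1}}$ extends $E_{L_n}$, since both fix $D_{L_n}$ and vanish on $S_{L_n}$. So these maps extend to a conditional expectation $E:A\to D$ which vanishes on $S$. For $v\in S$ we have $v^2=0$, so
$$\tau(v)=\lim_j\tau\big(v(v^*v)^{1/j}\big)=\lim_j\tau\big((v^*v)^{1/j}v\big)=0.$$
Hence $\tau\circ E=\tau$. Since $\tau$ is faithful, so is $E$.

*Unique extension.* Let $\varphi$ be a state of $A$ extending a character $\chi$ of $D$. For $v\in S$, the elements $v^*v$ and $vv^*$ of $D$ have product zero, so $\chi$ vanishes on one of them. The Cauchy–Schwarz inequality gives $\varphi(v)=0$. Hence $\varphi=\chi\circ E$.

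*Maximality.* Let $a=a^*$ commute with $D$. Every character $\omega$ of the abelian algebra $C^*(D,a)$ extends to a state of $A$, which must be $\omega|_D\circ E$. So $\omega(a-E(a))=0$ for all $\omega$, and $a=E(a)\in D$.

### (c) The spectrum

The spectrum $X$ of $D$ is the inverse limit of a sequence of finite connected graphs. It is therefore compact, metrisable, connected and of dimension at most one. Being connected and not a point, it has dimension exactly one.

The trace $\tau$ gives a probability measure $\mu$ on $X$ with full support. Let $d$ be one of the elements $s^*s,c_1^*c_1,\dots,c_{L_n}^*c_{L_n}$ of $D_{L_n}$. By (5), every $d(t)$ has rank at most $L_n+1$. So (T) gives
$$\mu\{d>0\}=\lim_j\tau(d^{1/j})\le1/L_n. \tag{8}$$

Write $y_n:X\to[0,1]$ for the element $s^*s$ of $D_{L_n}$. Let $V\subset X$ be connected with nonempty interior. We claim that $y_1(V)=[0,1]$.

Choose $n$ with $1/L_n<\mu(\operatorname{int}V)$. By (8), $V$ is not contained in $\{y_n>0\}$. By (1), the set $\{y_n<1\}$ is the disjoint union of the open sets $\{c_i^*c_i>0\}$. So by connectedness and (8), $V$ is not contained in $\{y_n<1\}$ either. Hence $y_n(V)=[0,1]$. Lemma 4(5) now gives $y_{n-1}(V)\supset h([\frac12,1])=[0,1]$, and the claim follows by downward induction.

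The open sets $\{y_1>0\}$ and $\{y_1<1\}$ cover $X$. By the claim, neither contains a connected set with nonempty interior. So $X$ is locally connected at no point. ∎

## 5. The original maps of Obermeyer and Winter

The maps of [OW, §2.1] depend on integers $K,M\ge2$. Put
$$K'=KML,\qquad m=K'+M,\qquad N=mL,\qquad h(u)=\max(4u-3,0),$$
and define $g$ and $\kappa$ from this $h$ as before. Write $\langle r,l\rangle=(l-1)m+r$ for $1\le r\le m$ and $1\le l\le L$. In our notation, their map $\tilde Z_L\to\tilde Z_N$ is
$$\begin{aligned}
\bar c_l&\longmapsto\sum_{r=1}^{K'}c_{\langle r,1\rangle,\langle r,l\rangle}\big[\sqrt g\,\big]+\sum_{i=1}^Mc_{\langle K'+i,1\rangle,\langle K'+i,l\rangle}\Big[\sqrt{g-\tfrac iMh}\,\Big],\\
\bar s&\longmapsto s\,\kappa(s^*s)+\sum_{l=1}^L\sum_{i=1}^Mc_{\langle(l-1)M+i+1,1\rangle,\langle K'+i,l\rangle}\Big[\sqrt{\tfrac iMh}\,\Big].
\end{aligned}\tag{9}$$

**Theorem 5.** *Formula (9) defines a unital embedding which maps $\tilde D_L$ into $\tilde D_N$. Form an inductive system of these maps with arbitrary $L_1,K_n,M_n\ge2$. Whenever the limit is simple, conclusions (a)–(c) of Theorem 1 hold. The limit is simple if the sequence $(M_n/4^n)$ is unbounded.*

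This includes the choice $M_n=n4^n$, $K_n=2^{n+3}$ proposed in [OW]. It also shows that no growth condition on $K_n$ is needed.

*Proof.* Cut $1,\dots,N$ into $m$ consecutive groups of $L$ indices, numbered $1,\dots,m$. Define $\rho_u(f)\in\mathbb M_N$ as follows. For each $i=1,\dots,M$, place $\hat f(ui/M)$ on the $L+1$ groups numbered
$$K'+i,\quad i+1,\quad M+i+1,\quad\dots,\quad(L-1)M+i+1,$$
in this order. These lists are disjoint because $LM+1\le K'$, and they omit the first group. Place $\pi(f)$ on every remaining group.

Then $\rho_u=\pi\oplus\sigma_u$ for a path of representations $\sigma_u$, and $\rho_0=1_m\otimes\pi$. Up to a permutation, $\sigma_u(f)$ is a direct sum of values of $f$ and copies of $\pi(f)$. Also, $h$ vanishes on $[0,\frac12]$ and $h(1)=1$. These are the only properties used for (6), Lemma 4 and (7).

Inserting (4) in (7) now gives (9), except that the $l$-th index of the $r$-th group is called $(r-1)L+l$ instead of $\langle r,l\rangle$. This relabelling fixes the index $1$. By (4), it is implemented on $A_N$ by conjugation with a constant permutation matrix, which fixes $s$. Such a conjugation does not affect Lemma 4. So (9) defines a unital homomorphism satisfying Lemma 4.

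Apart from the proof of simplicity, Section 4 uses only Lemma 4 and the limits $L_n\to\infty$ and $(L_n+1)/(L_{n+1}+1)\to0$. These hold here, so (a)–(c) follow whenever the limit is simple.

Finally, suppose that $(M_n/4^n)$ is unbounded. A nonzero $f\in A_{L_n}$ is nonzero throughout an open interval of some length $\delta>0$. By Lemma 4(2), its image in $A_{L_k}$ is nonzero throughout an open interval of length $4^{n-k}\delta$. For some $k\ge n$ this length exceeds $1/M_k$, so the interval contains a point $i/M_k$ with $1\le i\le M_k$. By Lemma 4(3), the closed ideal generated by $f$ contains $1$. Hence the limit is simple. ∎
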